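# A Closing Lemma for Billiards in Polygons

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A point travels with unit speed in a polygon $Q$ and is reflected specularly by the sides. The polygon is *rational* if all angles between its sides are rational multiples of $\pi$. Masur [M] proved that the periodic directions of a rational polygon are dense. Boshernitzan, Galperin, Krüger and Troubetzkoy [BGKT] deduced that the periodic orbits are dense in the phase space, and that many of them are nearly uniformly distributed.

Uniform distribution is only one of the possible behaviors of an orbit. A minimal direction can carry several ergodic measures, and on a translation surface these can be singular (see [Ke], [MT]). It is natural to ask whether the periodic orbits detect all of them. Our main theorem says that they do.

**Theorem 1.** *In a rational polygon, every ergodic invariant probability measure of the billiard flow is a weak limit of uniform measures on periodic orbits.*

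For hyperbolic flows the corresponding statement is due to Sigmund [Si]. There it rests on the possibility of closing up orbit segments, as in the closing lemmas of Anosov and Katok [Ka]. Polygonal billiards have no hyperbolicity, and an attempt to close a near return can be blocked by a vertex. We prove a substitute (theorem 2): every sufficiently long orbit segment contains all the pieces needed to assemble a periodic orbit. The table is not perturbed, no recurrence or typicality is assumed, and the constants do not depend on the direction or on the shape of the table.

Several earlier results are close to ours.

- The proofs in [BGKT] compare a periodic orbit with a uniquely ergodic direction, and so they produce only Lebesgue measure.
- Vorobets [Vo] made Masur's theorem effective. Marchese, Treviño and Weil [MTW] used his result to approximate any direction by a periodic one, but this does not say where on the surface the periodic orbit runs.
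- Dozier [D] studied the distribution of all saddle connections taken together.
- For lattice surfaces, where minimal directions are uniquely ergodic, Davis and Lelièvre [DL] found unevenly distributed periodic orbits, and McMullen [Mc] described their limits.

The closing lemma is valid in every polygon, but its constant grows with the number of directions that the segment takes. It therefore does not settle the existence or the density of periodic orbits in a general irrational polygon. Density is known for right triangles [T]. Existence in all polygons is announced in the preprint [F], which we do not use.

Section 2 fixes the terminology and states the theorem of Vorobets on which we rely. Section 3 contains the closing lemma and its consequences, and section 4 contains the proofs.

## 2. Billiards, unfoldings and cylinders

Throughout, $Q$ is a polygon with $k$ sides and diameter $d$. A general reference for this section is [MT].

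The *phase space* $\mathcal M$ consists of the pairs $(q,v)$, where $q\in Q$ is not a vertex and $v\in S^1$. Incoming and outgoing vectors are identified along the sides. We measure distance in $\mathcal M$ along paths, adding the distance travelled by $q$ and the angle turned by $v$ between reflections.

All orbits and orbit segments are assumed to miss the vertices, and invariant measures are assumed to be carried by such orbits. *Length* always means geometric length. The *code* of a segment is the sequence of sides that it hits. Its *directions* are the values taken by its velocity.

The normalized length measure on a periodic orbit $\sigma\subset\mathcal M$ is denoted by $\mu_\sigma$. Weak convergence to a probability measure can be tested on compactly supported continuous functions, and these are uniformly continuous.

Let $G\subset O(2)$ be the group generated by the linear parts $\rho_s$ of the reflections in the sides $s$ of $Q$. Take one copy $gQ$ for each $g\in G$, and glue the side $s$ of $gQ$ to the side $s$ of $g\rho_sQ$ by a translation. We call the result the *unfolding* $R$. Billiard orbits lift to straight lines on $R$. If the line has direction $v$, then while it is in $gQ$ the ball has velocity $g^{-1}v$.

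If $Q$ is rational, then $G$ is finite and $R$ is compact. The lines of direction $\varphi$ then give an invariant surface $R_\varphi\subset\mathcal M$. A *generalized diagonal* is a trajectory that joins two vertices. If $R_\varphi$ contains none, then it is a copy of $R$ without its vertices, and the flow on it is minimal.

More generally, a *compact translation surface* $X$ is obtained from finitely many polygons by gluing their sides in pairs by translations. It comes with a nonempty finite set $\Sigma$ of *marked points*, which contains all the cone points. We write the total angle at the points of $\Sigma$ as $2\pi m$, and call the integer $m$ the *complexity* of $X$.

A *cylinder* is an open flat annulus in $X\setminus\Sigma$ that is filled by parallel closed geodesics. It need not be maximal. Its *core* is the closed geodesic in the middle. In the same way, a periodic billiard orbit belongs to an open family of parallel periodic orbits. This family unfolds to an infinite *strip* that contains no vertex.

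We use the following effective form of Masur's theorem. Its proof develops a method of Smillie [Sm].

**Vorobets's theorem** [Vo]. *A connected compact translation surface of complexity $m$ and area $S$ contains a cylinder of circumference at most $2^{2^{4m}}\sqrt S$ and of area at least $S/m$.*

## 3. Results

Theorem 1 is the rational case of the following statement.

**Theorem 1** (general form). *Let $Q$ be any polygon, and let $\nu$ be an ergodic invariant probability measure that is carried by finitely many directions. Then there are periodic orbits $\sigma_n$ in $Q$ with $\mu_{\sigma_n}\to\nu$.*

In a rational polygon the $G$-orbit of the velocity is conserved, so every ergodic measure satisfies the hypothesis. By ergodic decomposition, every invariant measure of a rational polygon is then a limit of convex combinations of periodic measures. Ergodicity cannot be omitted from the theorem: in the square, the average of two different horizontal periodic measures is not a limit of periodic measures.

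To state the closing lemma we need a definition. An orbit segment $\gamma$ *$(\ell,\varepsilon)$-shadows* a periodic orbit $\sigma$ if every piece $\sigma'$ of $\sigma$ of length $\ell$ has the two properties below. The piece may wind around $\sigma$ several times.

1. Some piece $\gamma'$ of $\gamma$ of length $\ell$ runs in the strip of $\sigma$. In that strip, corresponding points of $\sigma'$ and $\gamma'$ are at most $\varepsilon d$ apart, and the angle between $\sigma'$ and $\gamma'$ is at most $\varepsilon d/\ell$.
2. The code of $\sigma'$ is a subword of the code of $\gamma$.

**Theorem 2** (closing lemma). *Let $Q$ be any polygon, let $D$ be a positive integer, let $0<\varepsilon\le1$, and put*
$$K=\varepsilon^{-10kD}\,2^{2^{45kD}}.\tag{1}$$
*Let $\ell\ge4d$, and let $\gamma$ be an orbit segment of length $K\ell$ with at most $D$ directions. Then $\gamma$ $(\ell,\varepsilon)$-shadows a periodic orbit of length at most $K\ell$.*

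The essential point is that $K$ does not depend on $\ell$. In a rational polygon one can take $D=|G|$ for all segments at once.

In a fixed polygon, the length of a long segment is comparable to its number of reflections. So theorem 2 has a purely symbolic form. *For each rational polygon there is a constant $C$ such that, for every $n$, every billiard word with at least $Cn$ letters contains all the $n$-letter subwords of some periodic billiard code of period at most $Cn$.*

The argument of [BGKT] shows that periodic orbits near a uniquely ergodic direction are well distributed. The next theorem gives a converse in the phase space. For a rational polygon and a direction $\varphi$, consider all sequences of periodic orbits $\sigma_n\subset R_{\varphi_n}$ with $\varphi_n\to\varphi$. Let $P(\varphi)$ be the set of all limit points of the measures $\mu_{\sigma_n}$.

**Theorem 3.** *Suppose that $Q$ is rational and that $R_\varphi$ contains no generalized diagonal. Then $P(\varphi)$ consists of invariant probability measures on $R_\varphi$, and it contains all the ergodic ones. In particular, the flow on $R_\varphi$ is uniquely ergodic if and only if $P(\varphi)$ consists of Lebesgue measure alone.*

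The approximating orbits can all be chosen to pass through one point. This strengthens the residuality theorem of [BGKT].

**Theorem 4.** *If $Q$ is rational, then a residual set of points $q\in Q$ has the following property. Every ergodic measure on every surface $R_\varphi$ without generalized diagonals is a limit of measures on periodic orbits through $q$.*

Finally, theorem 2 also applies to orbits with infinitely many directions, provided that new directions appear slowly.

**Theorem 5.** *Let $\gamma$ be an infinite forward orbit in any polygon, and let $D(T)$ be the number of its directions up to time $T$. Suppose that*
$$D(T)\le\frac{\log_2\log_2T}{50k}\tag{2}$$
*for arbitrarily large $T$. Then for every $\rho>0$ and every $n$ there is a periodic orbit in the $\rho$-neighborhood of $\gamma$ in $\mathcal M$, all of whose $n$-letter subwords occur in the code of $\gamma$. If $\gamma$ has finitely many directions and is not periodic, then these periodic orbits can be chosen with infinitely many different codes.*

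## 4. Proofs of theorems

We first deduce theorem 1 from theorem 2.

**Proof of theorem 1:**

Let $\nu$ be carried by $D$ directions. Fix compactly supported continuous functions $f_1,\dots,f_s$ on $\mathcal M$ and a number $\tau>0$. By uniform continuity there is $\varepsilon\in(0,1]$ such that each $f_i$ varies by less than $\tau$ between points at distance at most $\varepsilon d+\varepsilon$. Let $K$ be given by (1).

Write $\phi_t$ for the billiard flow. By the ergodic theorem there is a point $x$, whose orbit has at most $D$ directions, such that
$$E_i(T):=\int_0^Tf_i(\phi_tx)\,dt-T\int f_i\,d\nu=o(T)\qquad(1\le i\le s).$$
Since $K$ is fixed, $\max_{T\le K\ell}|E_i(T)|=o(\ell)$ as $\ell\to\infty$. Let $\gamma$ be the initial segment of length $K\ell$ of the orbit of $x$. If $\ell$ is large, then the average of $f_i$ over *every* piece of $\gamma$ of length $\ell$ is within $\tau$ of $\int f_i\,d\nu$.

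Let $\sigma$ be the periodic orbit given by theorem 2. By property 1, the average of $f_i$ over every piece of $\sigma$ of length $\ell$ is within $2\tau$ of $\int f_i\,d\nu$. Averaging over the starting point of the piece gives
$$\Big|\int f_i\,d\mu_\sigma-\int f_i\,d\nu\Big|\le2\tau .$$
This proves the theorem. We note for later use that every direction of $\sigma$ is within $d/\ell$ of a direction of $\gamma$. ∎

The closing lemma comes from a statement about translation surfaces. The idea is to use $\gamma$ itself as a cross section for the perpendicular flow. The tall return rectangles form a subsurface which has very short boundary and in which $\gamma$ is very dense. Subsurfaces with short boundary, and the choice of a gap between scales, are familiar from [KMS], [M] and [Sm].

**Lemma.** *Let $X$ be a compact translation surface of complexity $m$. Let $r\ge m+3$ be an integer, let $0<\varepsilon\le1/4$, and put*
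$$\Lambda=2^{2^{8r}},\qquad \eta=\frac{\varepsilon}{96\,r^3\Lambda},\qquad \delta=\frac{\eta^{2r}}{r}.$$
*Let $\gamma\subset X\setminus\Sigma$ be an embedded vertical segment of length $L$. Then $X$ contains a cylinder $C$, with core $\sigma$ and width $w$, that has the following properties.*

*(a) The vertical component of the holonomy vector of $\sigma$ is at most $L/2$ in absolute value.*

*(b) Every $p\in\sigma$ is joined by a horizontal segment, possibly trivial, to the midpoint $p'$ of a piece of $\gamma$ of length $2\delta L$. The horizontal segment and this piece both lie in $C$, within distance $\varepsilon w$ of $\sigma$.*

**Proof of the lemma:**

*Step 1: the rectangles.* Consider the first return to $\gamma$ of the horizontal flow to the right. Exactly $m$ horizontal rays arrive at $\Sigma$ from the left, and two more arrive at the endpoints of $\gamma$. Follow each of these backwards until it first meets $\gamma$, if it ever does. The points obtained cut $\gamma$ into at most $m+3\le r$ open intervals.

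As in the usual construction of an interval exchange, each interval moves rigidly until it returns to $\gamma$. It does return, because the area is finite. So we obtain at most $r$ disjoint open rectangles in $X\setminus(\gamma\cup\Sigma)$. Up to finitely many points, their left sides partition $\gamma$, and so do their right sides. The rectangles need not fill $X$.

*Step 2: a gap among the heights.* Put $H_i=\eta^{2i}L/r$. The tallest rectangle has height at least $H_0$. There are at most $r-1$ other heights, so one of the $r$ intervals $[H_{i+1},H_i)$, $0\le i<r$, contains no height. Put $H=H_i$ for this $i$. Each rectangle is now either *tall*, with height at least $H$, or *short*, with height less than $\eta^2H$. Moreover
$$\eta^2H\ge\delta L .$$

The conclusions of the lemma are invariant under positive diagonal linear maps. Indeed, the ratio of the distance from the core to the width of a cylinder is an affine invariant. We divide vertical lengths by $\eta H$, and we scale horizontal lengths so that the tall rectangles have total area $1$. In these units:

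- the tall rectangles have height at least $1/\eta$, and hence width at most $\eta$;
- the short rectangles have height less than $\eta$;
- $\delta L\le\eta$ and $L\ge1/\eta$.

*Step 3: an auxiliary surface.* The endpoints of the left and right sides of all the rectangles cut $\gamma$ into at most $2r$ open intervals. Each of these intervals has one rectangle on its left and one on its right. Call the interval *inner* if both rectangles are tall, and *free* if exactly one is.

The free intervals form two families, according to whether the tall rectangle is on the left or on the right. The two families have the same total length, namely the sum of the tall heights minus the total length of the inner intervals. This common length is less than $r\eta$, because the first family lies in the left sides of the short rectangles.

We build a compact translation surface $Y$ from the tall rectangles alone, by three kinds of gluing.

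- Along the inner intervals we keep the gluing of $X$.
- We line up the intervals of each free family end to end, pass to the common subdivision, and glue the two families together by translations. The number of edges produced is at most the number of free intervals.
- We glue the top of each tall rectangle to its own bottom.

The closed edges of the last two kinds form the *seam*. It consists of at most $3r$ segments, of total length at most $2r\eta$.

Each endpoint of an inner interval is a corner of a tall rectangle, and so it lies on the seam. The complement $U$ of the seam in $Y$ therefore consists of the open tall rectangles and the open inner intervals. Thus $U$, with its translation structure, is also an open subset of $X\setminus\Sigma$. It contains neither endpoint of $\gamma$.

Mark the endpoints of the vertical edges of $Y$. All other points of $Y$ are regular. If there are $e$ vertical edges, then $e\le2r$. After its top and bottom are glued, each tall rectangle is an annulus. The boundary circles of these annuli are divided into $2e$ arcs in all, and each division point contributes the angle $\pi$. So $Y$ has complexity $e\le 2r$.

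*Step 4: a cylinder that misses the seam.* Some component of $Y$ has area between $1/r$ and $1$. By Vorobets's theorem it contains a cylinder $C'$ of circumference at most $\Lambda$ and area at least $1/(2r^2)$. The width $w'$ of $C'$ therefore satisfies
$$w'\ge\frac1{2r^2\Lambda},\qquad\text{and so}\qquad 2r\eta\le\frac{w'}6 .$$

A seam segment that meets the middle third of $C'$ is too short to leave $C'$. Its projection to a transversal of $C'$ is thus an interval, no longer than the segment. Remove these intervals from the middle third of the transversal. What remains has total length at least $w'/6$ and has at most $3r+1\le4r$ components. The longest component gives a cylinder $C\subset U$ of width
$$w\ge\frac{w'}{24r}\ge\frac1{48r^3\Lambda}=\frac{2\eta}{\varepsilon}.\tag{3}$$
Since $U\subset X\setminus\Sigma$, this is a cylinder of $X$. Its circumference is at most $\Lambda\le1/(2\eta)\le L/2$, which gives (a).

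*Step 5: the segment follows the core.* Let $p$ be a point of the core $\sigma$ of $C$. It lies in a tall rectangle or on an inner interval. So a horizontal segment of length at most $\eta$ joins it to a point $p'\in\gamma$.

By (3), this horizontal segment and the vertical segment of length $2\eta$ centered at $p'$ both lie in $C$, within distance $2\eta\le\varepsilon w$ of $\sigma$. The cylinder contains no endpoint of $\gamma$, so the vertical segment is a piece of $\gamma$. Since $\delta L\le\eta$, this proves (b). ∎

**Proof of theorem 2:**

Lift $\gamma$ to a straight segment in the unfolding $R$, and rotate the plane so that this segment is vertical. If the first half of the lift is not embedded, then $\gamma$ runs along a periodic orbit of length at most $K\ell/2$. Since $\ell\le K\ell/2$, this orbit has the required properties. So we may assume that the first half is embedded.

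Let $v$ be the direction of the lift. At most two elements $g\in O(2)$ have a prescribed value of $g^{-1}v$. Hence the lift visits at most $2D$ copies of $Q$. Let $W$ be the surface, possibly with boundary, obtained by gluing these copies to each other as in $R$.

Take a second copy of $W$, rotate it by $\pi$, and glue each boundary side of $W$ to its own rotated image by a translation. Let $X$ be the component that contains $\gamma$, with all vertices marked. It is a compact translation surface made of at most $4D$ copies of $Q$. Each copy has angle sum at most $2\pi k$, so the complexity of $X$ is at most $4kD$.

We apply the lemma to the first half of $\gamma$, with $r=5kD$ and with $\varepsilon'=\varepsilon/8$ in place of $\varepsilon$. Since $r\ge15$,
$$\frac2\delta=2r\,(768\,r^3\Lambda)^{2r}\varepsilon^{-2r}\le\Lambda^{4r+1}\varepsilon^{-2r}\le2^{2^{9r}}\varepsilon^{-2r}=K .$$
So the pieces of $\gamma$ in part (b) of the lemma have length at least $2\ell$.

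Develop the cylinder $C$ onto an infinite strip of width $w$ in the plane. The strip contains no vertex. So the sides of the copies of $Q$ appear in it as disjoint segments, each of which crosses from one boundary line to the other. We call these segments *rungs*. There are rungs, because the core cannot remain in one copy of $Q$. Each rung has length at most $d$, and therefore $w\le d$.

Fix a point $p$ of the core, and let $p'$ be given by (b). Parametrize the corresponding piece of $\gamma$ by arc length as $\gamma(t)$, $|t|\le\ell$, with $\gamma(0)=p'$. Let $\alpha\in[0,\pi/2]$ be the angle between the core and the vertical. The piece stays within $\varepsilon'w$ of the core, so
$$\sin\alpha\le\frac{\varepsilon'd}{\ell}\le\frac1{32},\qquad\text{and hence}\qquad \alpha\le\frac{2\varepsilon'd}{\ell}.\tag{4}$$

Orient the core so that it makes the angle $\alpha$ with $\gamma$, and parametrize it by arc length with $\sigma(0)=p$. The segment $pp'$ is horizontal, so its length is at most $\varepsilon'w/\cos\alpha\le2\varepsilon'd$. It follows that
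$$|\sigma(t)-\gamma(t)|\le2\varepsilon'd+\ell\alpha\le\frac{\varepsilon d}2\qquad(|t|\le\ell).\tag{5}$$

Next we compare the codes. Use the coordinate along the strip, with origin at $p$. If $\sigma$ crosses a rung at a time $|t|\le\ell/2$, then along that rung the coordinate stays in $[-3\ell/4,3\ell/4]$, because $d\le\ell/4$. By (5), the coordinate of $\gamma(-\ell)$ is at most $-7\ell/8$, and that of $\gamma(\ell)$ is at least $7\ell/8$. So the rung separates these two points, and $\gamma$ crosses it.

Both lines cross rungs in their order along the strip. Therefore the sequence of sides crossed by $\sigma(t)$, $|t|\le\ell/2$, is a consecutive part of the sequence crossed by $\gamma$.

As $p$ was arbitrary, $\sigma$ crosses only sides that $\gamma$ crosses. In particular it stays in $W$ and uses none of the artificial gluings. It is thus a closed geodesic of $R$, and it projects to a periodic billiard orbit in $Q$.

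We have just proved property 2, and property 1 follows from (4) and (5). By (a), the length of $\sigma$ is at most $K\ell/(4\cos\alpha)\le K\ell$. ∎

*Question:* can $K$ be taken singly exponential in $kD$? The double exponential enters only through Vorobets's theorem.

**Proof of theorem 3:**

The proof of theorem 1 shows that every ergodic measure on $R_\varphi$ belongs to $P(\varphi)$.

Conversely, let $\sigma_n$ be closed geodesics on the compact surface $R$, with directions $\varphi_n\to\varphi$. Suppose that their normalized length measures converge to a probability measure $\mu$ on $R$.

For small $\rho$, a passage of a geodesic through the $\rho$-neighborhood of a vertex takes time at most $2\rho$. The time between two consecutive passages is bounded below by a constant that depends only on $R$. Hence $\mu$ gives no mass to the vertices.

Let $f$ be smooth and supported away from the vertices. The derivative of $f$ in the direction $\varphi_n$ has zero integral over $\sigma_n$. In the limit we get $\int\partial_\varphi f\,d\mu=0$. So in each flow box of direction $\varphi$, the measure $\mu$ is the product of length and a transverse measure.

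In particular, on each leaf that starts or ends at a vertex, $\mu$ is a constant multiple of length. There are finitely many such leaves. Each has infinite length, because there is no generalized diagonal, and so each has measure zero. Thus $\mu$ is carried by orbits that miss the vertices, and it is invariant.

The last assertion follows, because Lebesgue measure is invariant and every invariant measure is an average of ergodic ones. ∎

*Question:* which non-ergodic measures belong to $P(\varphi)$? Is $P(\varphi)$ always connected?

**Proof of theorem 4:**

Let $\mathcal E$ be the set of ergodic measures in the statement. By minimality, each of them projects to a measure of full support on $Q$. The weak topology on the probability measures on $\mathcal M$ has a countable base. Let $\mathcal U_1,\mathcal U_2,\dots$ be the members of this base that meet $\mathcal E$, and put
$$O_i=\{q\in\operatorname{int}Q:\ \text{some periodic orbit }\sigma\text{ through }q\text{ has }\mu_\sigma\in\mathcal U_i\}.$$

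The measure $\mu_\sigma$ varies continuously as $\sigma$ moves in its strip, so $O_i$ is open.

To see that $O_i$ is dense, take $\nu\in\mathcal E\cap\mathcal U_i$ and an open disc $B\subset Q$. By theorem 1 there are periodic orbits with $\mu_{\sigma_n}\to\nu$. Since $\nu(B\times S^1)>0$, for large $n$ the orbit $\sigma_n$ meets $B$, and also $\mu_{\sigma_n}\in\mathcal U_i$. So $O_i$ meets $B$.

The set $\bigcap_iO_i$ is therefore residual, and each of its points has the required property. ∎

**Proof of theorem 5:**

Choose $\varepsilon\in(0,1]$ with $\varepsilon d+\varepsilon<\rho$. Let $T$ satisfy (2), and take $D=D(T)$ in (1). Then
$$K\le\varepsilon^{-(\log_2\log_2T)/5}\;2^{(\log_2T)^{9/10}}=T^{o(1)} .$$
So $\ell=T/K$ tends to infinity along these values of $T$. Apply theorem 2 to the initial segment of $\gamma$ of length $T$.

By property 1, the resulting periodic orbit $\sigma$ lies in the $\rho$-neighborhood of $\gamma$. Once $\ell>nd$, any $n$ consecutive reflections of $\sigma$ occur within a piece of length $\ell$. Property 2 then gives the statement about subwords.

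Now suppose that $\gamma$ has finitely many directions, and that only finitely many periodic codes arise as $\ell\to\infty$. A periodic code determines the direction of its strip, so the orbits $\sigma$ have only finitely many directions in all. The angle in property 1 then takes finitely many values. It tends to zero, so it is eventually zero. In that case a piece of $\gamma$ runs parallel to $\sigma$ inside its strip, and $\gamma$ is periodic. ∎

*Question:* does theorem 1 hold for ergodic measures that are carried by infinitely many directions?

## 5. References

[BGKT] M. Boshernitzan, G. Galperin, T. Krüger and S. Troubetzkoy, *Some remarks on periodic billiard orbits in rational polygons*, arXiv:math/9408217.

[D] B. Dozier, *Equidistribution of saddle connections on translation surfaces*, arXiv:1705.10847.

[DL] D. Davis and S. Lelièvre, *Periodic paths on the pentagon, double pentagon and golden L*, arXiv:1810.11310.

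[F] G. Forni, *Existence of a periodic orbit for billiards in polygons*, arXiv:2606.10102.

[Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980) 137–173.

[Ke] M. Keane, *Non-ergodic interval exchange transformations*, Israel J. Math. 26 (1977) 188–196.

[KMS] S. Kerckhoff, H. Masur and J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986) 293–311.

[M] H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986) 307–314.

[Mc] C. McMullen, *Modular symbols for Teichmüller curves*, J. Reine Angew. Math. 777 (2021) 89–125.

[MT] H. Masur and S. Tabachnikov, *Rational billiards and flat structures*, Handbook of Dynamical Systems 1A, North-Holland, 2002, 1015–1089.

[MTW] L. Marchese, R. Treviño and S. Weil, *Diophantine approximations for translation surfaces and planar resonant sets*, Comment. Math. Helv. 93 (2018) 225–289.

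[Si] K. Sigmund, *On the space of invariant measures for hyperbolic flows*, Amer. J. Math. 94 (1972) 31–37.

[Sm] J. Smillie, *The dynamics of billiard flows in rational polygons*, in Dynamical Systems, Ergodic Theory and Applications, Encyclopaedia Math. Sci. 100, Springer, 2000.

[T] S. Troubetzkoy, *Periodic billiard orbits in right triangles II*, arXiv:math/0505637.

[Vo] Ya. Vorobets, *Periodic geodesics on translation surfaces*, arXiv:math/0307249.
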